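\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Cahn-Hilliard interfaces without nondegeneracy]{Limit interfaces of the Cahn-Hilliard equation without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
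Let $\Sigma\subset\R^3$ be a properly embedded constant mean curvature surface of finite topology. Kowalczyk and Rizzi proved that $\Sigma$ is the limit interface of entire solutions of $\eps\Delta u+\eps^{-1}(u-u^3)=\ell_\eps$ if it is nondegenerate, all its ends are regular and no two of them are parallel. We remove the first two hypotheses and replace the third by a weak condition on a single end. In particular, no hypothesis is needed if $\Sigma$ has at most eight ends or lies in a half-space. Arbitrary configurations of ends are allowed if the only bounded Jacobi fields come from translations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We are concerned with entire solutions of the stationary Cahn-Hilliard equation
\begin{equation}\label{CH}
\eps\Delta u+\frac1\eps(u-u^3)=\ell_\eps\qquad\text{in }\R^3,
\end{equation}
where $\ell_\eps$ is a constant. It describes the critical points, at fixed mass, of the energy
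\[
\int\Big(\frac\eps2|\nabla u|^2+\frac{(1-u^2)^2}{4\eps}\Big)dx
\]
of a mixture of two phases $u=\pm1$. As $\eps\to0$ this energy approximates a multiple of the area of the interface \cite{M}, so limit interfaces are expected to have constant mean curvature. Our question is which constant mean curvature surfaces occur.

Perturbative constructions, such as \cite{PR,DKW}, assume that the surface is nondegenerate in a suitable sense. In general some hypothesis is needed: in compact manifolds there are degenerate minimal hypersurfaces which are not limit interfaces of the Allen-Cahn equation \cite{CG}.

Throughout, a \emph{CMC surface} is a connected, noncompact, properly embedded surface $\Sigma\subset\R^3$ of finite topology whose principal curvatures have sum $H=1$. Other positive values of $H$ reduce to this one by scaling. We write $\Sigma^+$ for the mean convex side, $\Sigma^-$ for the other side and $\nu$ for the unit normal pointing into $\Sigma^-$. By \cite{KKS}, each of the ends $E_1,\dots,E_k$ converges exponentially to a Delaunay surface, possibly a cylinder. We denote its axis by $A_j$, its maximal radius by $r_j\in[1,2)$, and the unit vector along which $E_j$ goes to infinity by $\bc_j$. Two ends are \emph{parallel} if $\bc_j=\bc_l$.

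The solutions of $\J_\Sigma\phi:=\Delta_\Sigma\phi+|A_\Sigma|^2\phi=0$ are the \emph{Jacobi fields}. The surface is \emph{nondegenerate} if no nonzero Jacobi field is in $L^2$. An end is \emph{regular} if some global Jacobi field of at most linear growth changes its Delaunay parameter (see Section \ref{s_ends}). Hern\'andez and Kowalczyk \cite{HK} showed that the Delaunay unduloids are limit interfaces. For more ends, the best result we know of is the following.

\begin{theorem}[Kowalczyk and Rizzi \cite{KR}]\label{th_KR}
Let $\Sigma$ be a nondegenerate CMC surface whose ends are regular, not cylindrical, and pairwise nonparallel. For all small $\eps>0$ there are a constant $\ell_\eps=-\sqrt2/3+O(\eps)$ and a solution $u_\eps$ of \eqref{CH} such that $u_\eps\to\pm1$ in $C^2_{loc}(\Sigma^\pm)$ as $\eps\to0$.
\end{theorem}

The statement in \cite{KR} speaks of Alexandrov embedded surfaces. Its proof uses a tubular neighbourhood of $\Sigma$ and noncylindrical ends, and we quote it only in that setting.

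Nondegeneracy is hard to verify. It holds for genus zero surfaces with coplanar ends \cite{GKKRS} and for certain surfaces produced by gluing \cite{MP,MPP}. As far as we know, it is open whether it always holds. We show that it is not needed, and that neither is the regularity of the ends. We also allow parallel ends, even asymptotically tangent ones.

\begin{definition}\label{d_exposed}
A unit vector $e\perp\bc_j$ is \emph{free} for $E_j$ if, for $x\in A_j$, the half-line $\{x+re: r\ge r_j+2\}$ has distance greater than $r_l+2$ from $A_l$ for every other end $E_l$ parallel to $E_j$. The end $E_j$ is \emph{exposed} if its free vectors form a set of length greater than $\pi$ in the unit circle.
\end{definition}

An end which is parallel to no other end is exposed. So in Theorem \ref{th_KR} all ends are exposed, whereas we need only one.

\begin{theorem}\label{th_main}
Let $\Sigma$ be a CMC surface satisfying at least one of the following conditions:
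\begin{itemize}
\item[(A)] some end of $\Sigma$ is exposed;
\item[(B)] every bounded Jacobi field has the form $b\cdot\nu$ with $b\in\R^3$.
\end{itemize}
Then for all small $\eps>0$ there are a constant $\ell_\eps$ and a solution $u_\eps$ of \eqref{CH} such that, as $\eps\to0$, we have $\ell_\eps\to-\sqrt2/3$ and
\[
u_\eps\to\pm1,\qquad \partial_x^\beta u_\eps\to0\quad\text{for all }|\beta|\ge1,
\]
uniformly on compact subsets of $\Sigma^\pm$.
\end{theorem}

\begin{corollary}\label{cor}
Condition (A), and hence the conclusion of Theorem \ref{th_main}, holds for a CMC surface of any genus in each of these cases:
\begin{itemize}
\item[(i)] for some $j$, the axes of the ends with direction $\bc_j$ lie in one plane, for instance because there are at most two of them;
\item[(ii)] $\Sigma$ has at most eight ends;
\item[(iii)] $\Sigma$ is contained in a half-space.
\end{itemize}
\end{corollary}

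We do not prove that every CMC surface is a limit interface. The case left open is that of a surface which has no exposed end and also carries a bounded Jacobi field other than a translation.

Theorem \ref{th_main} follows from Theorem \ref{th_KR} and a density theorem, whose proof takes up most of the paper.

\begin{theorem}\label{th_dense}
Let $\Sigma$ be a CMC surface satisfying (A) or (B). There are CMC surfaces $\Sigma_n$ of the same genus which satisfy all the hypotheses of Theorem \ref{th_KR} and converge to $\Sigma$ smoothly, with multiplicity one, on compact subsets of $\R^3$.
\end{theorem}

The surfaces $\Sigma_n$ have more ends than $\Sigma$, and the additional ends leave every compact set as $n\to\infty$. To construct them we first tilt the parallel ends apart. The obstructions to restoring $H=1$ are Jacobi fields. We then attach thin half-Delaunay surfaces at distant points $p_i$. They act as point forces, whose strengths must be positive for the surface to be embedded. Positive forces cancel all the obstructions provided each relevant Jacobi field changes sign on $\{p_i\}$. The same sign condition makes the new surface nondegenerate with regular ends. Conditions (A) and (B) serve only to find such points with room for the new ends.

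The closest earlier construction is that of Mazzeo, Pacard and Pollack \cite{MPP}. They attach one half-Delaunay surface to a nondegenerate surface and obtain a nondegenerate Alexandrov embedded one. The uniform analysis of thin Delaunay ends goes back to \cite{MP}, and the linear theory of $\J_\Sigma$ to \cite{KMP}. The idea of removing a cokernel by gluing at many well chosen points appears, for other equations, in the work of Taubes \cite{T} and of Arezzo and Pacard \cite{AP}.

Section \ref{s_surface} describes the Jacobi fields, selects the points $p_i$ and tilts the ends. Section \ref{s_approx} builds an approximate solution of $H=1$. Section \ref{s_proof} corrects it, checks embeddedness and nondegeneracy, and proves the theorems.

\section{About the surface}\label{s_surface}

We fix $\alpha\in(0,1)$ and $\mu=5/4$, so that $1<\mu<\sqrt2$. On $[0,\infty)\times S^1$, with coordinates $(s,\vartheta)$, we set $\|w\|_{C^{n,\alpha}_a}=\|e^{as}w\|_{C^{n,\alpha}}$.

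\subsection{Delaunay surfaces}

For $\eta\in(0,1/2]$ the Delaunay surface with axis $\R e_3$ has the conformal parametrisation
\begin{equation}\label{delaunay}
X_\eta=\rho(s)e(\vartheta)+\kappa(s)e_3,\qquad \kappa'=\frac{\rho^2}2+\eta,\qquad \rho'^2+\kappa'^2=\rho^2,
\end{equation}
where $e(\vartheta)=(\cos\vartheta,\sin\vartheta,0)$; see \cite{MP}. The parameter of \cite{KR} is $\tau=\sqrt{2\eta}$. The function $\rho$ is even, has a period $s_\eta$, and oscillates between $1\pm\sqrt{1-2\eta}$. In particular $\eta\le\min\rho\le2\eta$. The cylinder corresponds to $\eta=1/2$, and there we take $s_\eta=2\pi$.

The exterior normal is $N_\eta=(\kappa'e(\vartheta)-\rho'e_3)/\rho$, and the principal curvatures are $\frac12\pm\eta\rho^{-2}$. The Jacobi operator is $\rho^{-2}L_\eta$, where
\[
L_\eta=\partial_s^2+\partial_\vartheta^2+V,\qquad 0<V=\frac{\rho^2}{2}+\frac{2\eta^2}{\rho^2}=2\Big(\frac{\kappa'}{\rho}\Big)^2-2\eta\le2-2\eta .
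\]
We have $|\rho'|\le\rho$. The functions $\rho$, $\eta/\rho$, $\rho'/\rho$ and all their derivatives are bounded uniformly in $\eta$.

\begin{lemma}\label{l_half}
There are $C,\delta_0>0$, independent of $\eta$ and of the choice of the origin of $s$, such that the following holds on $[0,\infty)\times S^1$.
\begin{itemize}
\item[(a)] $L_\eta:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ has a right inverse $S_\eta$ of norm at most $C$.
\item[(b)] If the coefficients of a second order operator $L$ are $\delta_0$-close in $C^{0,\alpha}$ to those of $L_\eta$, then every $w\in C^{2,\alpha}_\mu$ with $Lw=0$ satisfies $\|w\|_{C^{2,\alpha}_\mu}\le C\|w\|_{C^{2,\alpha}([0,1]\times S^1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $|f|\le e^{-\mu s}$. In Fourier series, $L_\eta w=f$ reads $w_m''-(m^2-V)w_m=f_m$. For $|m|\ge2$ we impose $w_m(0)=0$. The maximum principle gives a unique decaying solution, and $|w_m|\le e^{-\mu s}/(m^2-2-\mu^2)$.

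For $|m|\le1$ we have $|1+m^2-V|\le2$, so solutions of the homogeneous equation satisfy $|(w^2+w'^2)'|\le2(w^2+w'^2)$. The propagator from $s'$ to $s$ thus has norm at most $e^{|s-s'|}$. Integrating from infinity gives a unique solution which is $O(e^{-\mu s})$, and $|w_m|\le e^{-\mu s}/(\mu-1)$. Summing over $m$ and using Schauder estimates proves (a).

For (b), let $\chi(s)$ vanish near $0$ and equal $1$ for $s\ge1$. By the uniqueness just noted, $\chi w=S_\eta\big([L_\eta,\chi]w+\chi(L_\eta-L)w\big)$. The last term is absorbed if $\delta_0$ is small.
\end{proof}

Let $\mathcal D_\eta$ be the six-dimensional space of solutions of $L_\eta w=0$ in the modes $|m|\le1$. It contains the periodic functions $b\cdot N_\eta$. These give a nonzero solution in each of the three modes, except for the mode $0$ of the cylinder, where the solutions are the multiples of $\cos(s-s_0)$. Hence the elements of $\mathcal D_\eta$ grow at most linearly. The Wronskian $W(\phi,\psi)=\int_{S^1}(\phi\,\partial_s\psi-\psi\,\partial_s\phi)\,d\vartheta$ is a symplectic form on $\mathcal D_\eta$.

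For $m\ge2$ the equation $w''=(m^2-V)w$ has solutions $\Phi_m(\pm s)$, where $e^{\gamma_ms}\Phi_m(s)$ is positive and periodic. Comparison in the Riccati equation for $\Phi_m'/\Phi_m$ shows that $\gamma_m$ increases strictly to infinity, and that
\begin{equation}\label{gamma2}
\gamma_2\ge\sqrt{2+2\eta},\quad\text{with strict inequality if }\eta<1/2 .
\end{equation}
We shall use the following standard fact.
\begin{itemize}
\item[(F)] If $a<b$, $b\notin\{0,\pm\gamma_m\}$, $w=O(e^{-as})$ and $L_\eta w=O(e^{-bs})$, then $w$ is a finite sum of separated solutions of $L_\eta w=0$, plus $O(e^{-bs})$.
\end{itemize}
To see it, cut $w$ off near $s=0$. For large $|m|$ the barrier used above gives $|w_m|\le Cm^{-2}e^{-bs}$. The other modes are treated by variation of constants.

\subsection{Jacobi fields and nondegeneracy}\label{s_ends}

By \cite{KKS}, after a rigid motion the end $E_j$ is parametrised by $Y_j=X_\eta+v_jN_\eta$, $s\ge0$, where $\eta$ depends on $j$ and $v_j$ decays exponentially with all its derivatives. Since $L_\eta v_j$ is quadratic in $v_j$, repeated use of (F) improves the rate to any $a<\gamma_2$. The coefficients of $\rho^2\J_\Sigma-L_\eta$ decay at the same rates. These coordinates define the spaces $C^{n,\alpha}_a(\Sigma)$.

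\begin{lemma}\label{l_asym}
Let $\phi=O(e^{\mu s})$ be a Jacobi field on $E_j$. There is $\phi_j^\infty\in\mathcal D_\eta$ such that $\phi-\phi_j^\infty\in C^{2,\alpha}_a$ for all $a<\gamma_2$. If $\phi_j^\infty=0$ and $\phi\not\equiv0$, then for some $m\ge2$, $c>0$ and $\vartheta_0$,
\begin{equation}\label{leading}
\phi=c\,\Phi_m(s)\big(\cos m(\vartheta-\vartheta_0)+o(1)\big)\qquad\text{as }s\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu<\gamma_2$, the function $L_\eta\phi$ decays exponentially, and (F) shows that $\phi$ grows at most linearly. Then $L_\eta\phi=O(e^{-as})$ for all $a<\gamma_2$, and (F) gives the first claim.

Suppose that $\phi^\infty_j=0$, and let $\gamma$ be the supremum of the $a$ with $\phi=O(e^{-as})$. We first show that $\gamma<\infty$. In the coordinate $\zeta=e^{-s-i\vartheta}$, a multiple of the metric of $E_j$ extends across $\zeta=0$ as a $C^1$ metric, because $\mu>1$. Isothermal coordinates at $\zeta=0$ therefore give cylindrical coordinates $(\tilde s,\tilde\vartheta)$ in which $\tilde s-s$ is bounded and $|\Delta_0\phi|\le C|\phi|$, where $\Delta_0$ is the flat Laplacian. For $\lambda\in\mathbb N+\frac12$ and $\psi$ of compact support,
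\[
\|e^{\lambda\tilde s}\Delta_0\psi\|_{L^2}\ge\tfrac\lambda2\|e^{\lambda\tilde s}\psi\|_{L^2},
\]
since $|(i\xi-\lambda)^2-m^2|\ge\lambda/2$ for $\xi\in\R$ and $m\in\mathbb Z$. If $\gamma=\infty$, this applies to $\chi\phi$, where $\chi$ is a cutoff equal to $1$ for large $\tilde s$. Letting $\lambda\to\infty$ shows that $\phi$ vanishes for large $\tilde s$. By analyticity $\phi\equiv0$, a contradiction.

Now $L_\eta\phi=O(e^{-(\gamma+1)s})$. Apply (F) with $b\in(\gamma,\gamma+1)$ such that $(\gamma,b]$ contains no $\gamma_m$. By the definition of $\gamma$, the resulting sum has a term of rate $\gamma$ and none of smaller rate. As the $\gamma_m$ are distinct, this is \eqref{leading}.
\end{proof}

Let $\K$ be the space of Jacobi fields on $\Sigma$ with at most linear growth. For $f\in C^{0,\alpha}_\mu(\Sigma)$, let $[f]\in\K^*$ be the functional $\phi\mapsto\int_\Sigma f\phi$. We recall the linear theory of \cite[Section II]{KMP}. It is written there for Sobolev spaces with small weights. It carries over by Schauder estimates and (F), because $\mu<\gamma_2$.

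\begin{proposition}[\cite{KMP}]\label{p_KMP}
The space $\K$ has finite dimension, equal to $3k$ if $\Sigma$ is nondegenerate. The operator $\J_\Sigma:C^{2,\alpha}_\mu(\Sigma)\to C^{0,\alpha}_\mu(\Sigma)$ is Fredholm, with range $\{f:[f]=0\}$.
\end{proposition}

For $\eta<1/2$, the mode $0$ of $\mathcal D_\eta$ is spanned by $e_3\cdot N_\eta$ and the field $\Phi^D$ obtained by varying $\eta$. Following \cite{JP,KR}, the end $E_j$ is \emph{regular} if some $\phi\in\K$ satisfies $\phi-\Phi^D\in C^{2,\alpha}_{\bar a}$ on $E_j$, where $\bar a=\sqrt{2+2\eta}$.

We call $\phi\in\K$ \emph{exceptional} if, for some $j$ and some $a\in\R$, the field $\phi-a\,\bc_j\cdot\nu$ decays on $E_j$ and $\phi$ decays on all other ends.

\begin{lemma}\label{l_crit}
If a CMC surface has no cylindrical end and no nonzero exceptional field, then it is nondegenerate and all its ends are regular.
\end{lemma}

\begin{proof}
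A Jacobi field in $L^2$ decays, so it is exceptional and vanishes. Hence $\phi\mapsto(\phi_1^\infty,\dots,\phi_k^\infty)$ maps $\K$ onto a $3k$-dimensional subspace of a $6k$-dimensional symplectic space. By Green's formula the image is isotropic, hence Lagrangian.

Suppose that no $\phi_j^\infty$ has a $\Phi^D$ component, for some $j$. Then the vector equal to $e_3\cdot N_\eta$ at $E_j$ and to $0$ elsewhere is symplectically orthogonal to the image, so it lies in the image. This gives a nonzero exceptional field. Therefore some $\phi^\infty_j$ has $\Phi^D$ component $1$. Subtracting the Jacobi field of a rigid motion removes its other five components. We conclude by Lemma \ref{l_asym} and \eqref{gamma2}.
\end{proof}

Let $\K_0$ be the space of those $\phi\in\K$ for which $W(\phi_j^\infty,b\cdot N_\eta)=0$ for all $j$ and all $b\in\R^3$. Looking at each mode separately, we find for $\phi\in\K_0$
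\begin{equation}\label{K0}
\phi_j^\infty=\Psi_0(s)+\frac{\kappa'}{\rho}\,b\cdot e(\vartheta),\qquad b\perp e_3 .
\end{equation}
Here $\Psi_0$ is a multiple of $\rho'/\rho$, or of some $\cos(s-s_0)$ if $E_j$ is cylindrical. In particular the elements of $\K_0$ are bounded.

\subsection{Exposed ends}

Let $x_j$ be the point of $A_j$ nearest to the origin. Far out, $\Sigma^+$ lies on the inner side of every end, so parallel ends cannot be nested. Hence, if $E_j$ and $E_l$ are parallel, the radii $\rho_j,\rho_l$ of their Delaunay surfaces at any common height satisfy
\begin{equation}\label{apart}
\rho_j+\rho_l\le|x_j-x_l| .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), choose $E_j$ outermost among the ends with that direction. The others then have $x_l=x_j+d_le_0$ with $d_l>0$ and $|e_0|=1$. If $e\cdot e_0\le0$, the squared distance in Definition \ref{d_exposed} is at least $d_l^2+(r_j+2)^2$. This exceeds $(r_l+2)^2$ if $r_l\le r_j$. If $\delta=r_l-r_j>0$, then \eqref{apart} gives $d_l\ge r_l+(2-r_j)=2+\delta$, and
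\[
(r_l+2)^2-(r_j+2)^2<8\delta\le d_l^2 .
\]
So the open set of free vectors contains a closed half circle, and $E_j$ is exposed.

We now use three facts from \cite{KKS}. A positive combination of the $\bc_j$ vanishes. A cylindrically bounded CMC surface is a Delaunay surface. The axes of a CMC surface in a half-space lie in one plane. By the first two, either $\Sigma$ is a Delaunay surface or its ends have at least three directions. If $k\le8$, some direction thus carries at most two ends. So (ii) and (iii) reduce to (i).
\end{proof}

For $p\in\Sigma$ and $\sigma\in(2,3]$, let $\T_\sigma(p)$ be the union of the open balls of radius $\sigma$ centred at $p+r\nu(p)$, $r\ge\sigma$. The next lemma is the only place where (A) or (B) is used.

\begin{lemma}\label{l_points}
Assume (A) or (B), and let $\mathbf B\subset\R^3$ be a closed ball. There are $p_1,\dots,p_I\in\Sigma$ and $\sigma\in(2,3]$ such that:
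\begin{itemize}
\item[(a)] the tubes $\T_\sigma(p_i)$ miss $\Sigma$, and their closures are disjoint from each other and from $\mathbf B$;
\item[(b)] the vectors $\nu(p_i)$ differ from each other and from all $\pm\bc_j$;
\item[(c)] if $\phi\in\K_0$ and $\phi(p_i)\ge0$ for all $i$, then $\phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step (i): admissible positions.} Let $D_j$ be the Delaunay surface asymptotic to $E_j$, and let $P_\vartheta$ be the plane spanned by $\bc_j$ and $e(\vartheta)$. Let $\cO_j\subset(\R/s_\eta\mathbb Z)\times S^1$ be the set of $(s,\vartheta)$ with these properties:
\begin{itemize}
\item $P_\vartheta$ contains no $\bc_l$ other than $\pm\bc_j$;
\item the principal curvatures of $D_j$ at $X_\eta(s,\vartheta)$ exceed $-1/4$;
\item for some $\sigma\in(2,3]$, the closed tube of $D_j$ at this point meets $D_j$ only at this point, and misses the other $D_l$ with $\bc_l=\bc_j$.
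\end{itemize}
The last property persists under small changes of the point and small $C^2$ changes of the surfaces. Near the point this follows from the curvature bound, since $1/\sigma>1/4$. Elsewhere it follows from compactness, since the tube is not parallel to the axes. Thus $\cO_j$ is open. By Definition \ref{d_exposed}, it contains all $(s,\vartheta)$ with $\rho(s)=r_j$ and $e(\vartheta)$ free, except for finitely many $\vartheta$.

Fix $(s,\vartheta)\in\cO_j$, set $p=Y_j(s+ns_\eta,\vartheta)$, and let $n\to\infty$. Then $\nu(p)$ tends to a vector of $P_\vartheta$ other than $\pm\bc_j$. So the distance from $\T_3(p)$ to any bounded set tends to infinity. So does its distance to any half-line whose direction is $-\bc_j$ or lies outside $P_\vartheta$. This takes care of $\mathbf B$, of the compact part of $\Sigma$, and of the ends not parallel to $E_j$. The remaining ends converge to the surfaces $D_l$. Hence $\T_\sigma(p)$ misses $\Sigma$ for large $n$.

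\emph{Step (ii): an infinite sequence.} We choose points $p_i\to\infty$ of this form one after another, in such a way that their positions $(s,\vartheta)$ visit every nonempty open subset of every $\cO_j$ infinitely often. At each stage we avoid the finitely many $\vartheta$ for which $P_\vartheta$ contains the normal at an earlier point, and then we take $n$ large. By Step (i), every finite initial segment of the sequence satisfies (a) and (b) for some $\sigma$.

\emph{Step (iii): change of sign.} We claim that each nonzero $\phi\in\K_0$ is negative at some $p_i$. Suppose that $E_j$ is exposed. By Lemma \ref{l_asym}, $\phi$ is a positive function times $\Psi+o(1)$ on $E_j$, where $\Psi$ is either $\cos m(\vartheta-\vartheta_0)$ or a nonzero function of the form \eqref{K0}. It suffices to find a point of $\cO_j$ where $\Psi<0$.

Choose $s_1$ with $\rho(s_1)=r_j$ and, in the case \eqref{K0}, with $\Psi_0(s_1)=0$. In the first case, and in the case \eqref{K0} with $b\ne0$, the function $\Psi(s_1,\cdot)$ is negative on a set of length $\pi$. This set meets the free vectors in a set of positive length. If $b=0$, then $\Psi=\Psi_0$ changes sign at $s_1$, and we use that $\cO_j$ is open.

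Suppose now that (B) holds and (A) fails, so that $\phi=b\cdot\nu$. Since $\Sigma$ is not a Delaunay surface, some direction $\bc$ of an end is not collinear with $b$. Take a generic unit vector $e\perp\bc$ with $b\cdot e<0$. Among the ends with direction $\bc$, let $E_j$ maximise $x_j\cdot e+r_j$. For any other such end $E_l$ and $r\ge r_j+2$,
\[
|x_j+re-x_l|>(x_j-x_l)\cdot e+r\ge r_l+2 .
\]
So $e$ is free for $E_j$, and $\phi_j^\infty=b\cdot e<0$ at the corresponding point of $\cO_j$. The claim follows.

Since the unit sphere of $\K_0$ is compact, finitely many $p_i$ suffice for (c).
\end{proof}

From now on $\mathbf B$ and $p_1,\dots,p_I$ are fixed. Near $p_i$ we use Euclidean coordinates $(x,x_3)\in\R^2\times\R$ with $p_i=0$ and $\nu(p_i)=e_3$, and we set $r=|x|$. Since $\sigma>2$, there are small $r_0,c_0>0$ such that $\Sigma$ is, near $p_i$, the graph of a function $h_i=O(r^2)$ with
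\begin{equation}\label{h}
h_i(x)\le(\tfrac14-c_0)r^2\qquad\text{for }r\le2r_0 .
\end{equation}
We may assume that these discs $B_i=\{r\le2r_0\}\subset\Sigma$ are disjoint from each other and from $\mathbf B$, and that $\J_\Sigma$ satisfies the maximum principle on them.

By unique continuation there is a space $\cZ\subset C_c^\infty(\Sigma\setminus\bigcup B_i)$ which $z\mapsto[z]$ maps isomorphically onto $\K^*$. By Proposition \ref{p_KMP}, for every $f\in C^{0,\alpha}_\mu(\Sigma)$ the problem
\begin{equation}\label{global}
\J_\Sigma w+z=f,\qquad (w,z)\in C^{2,\alpha}_\mu(\Sigma)\times\cZ,
\end{equation}
has a unique solution with $w$ orthogonal to the decaying Jacobi fields. The solution operator is bounded, and $[z]=[f]$.

\subsection{An auxiliary surface}

Let $t>0$ be small, and let $\bb=(b_1,\dots,b_k)$ range over a bounded subset of $(\R^3)^k$. Define skew matrices $\Omega_j$ and rigid motions $\mathcal R_j$ by
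\[
\Omega_jy=(y\cdot\bc_j)x_j-(y\cdot x_j)\bc_j,\qquad \mathcal R_jy=e^{t\Omega_j}y+tb_j .
\]
The directions $e^{t\Omega_j}\bc_j=\bc_j+tx_j+O(t^2)$ are pairwise distinct.

If $E_j$ is cylindrical, let $v_j^t=O(t)$ be a function whose normal graph over the cylinder is a Delaunay surface of minimal radius $1-t$. Otherwise let $v_j^t=0$. Fix cutoffs $\xi_j$ supported in $E_j\setminus\bigcup B_i$ and equal to $1$ near infinity. With $X$ the inclusion of $\Sigma$, set
\[
X_{t,\bb}=X+\sum_{j=1}^k\xi_j\big(\mathcal R_j(X+v_j^tN_\eta)-X\big),\qquad f_{t,\bb}=H(X_{t,\bb})-1 .
\]
Where $\xi_j=1$, the error $f_{t,\bb}$ vanishes if either $v_j$ or $v_j^t$ is replaced by $0$. So there it is $O(te^{-\mu s})$, and it does not depend on $\bb$. Hence, in every space $C^{n,\alpha}_\mu(\Sigma)$,
\begin{equation}\label{ftb}
f_{t,0}=O(t),\qquad f_{t,\bb}=f_{t,0}-t\sum_j\J_\Sigma(\xi_j\,b_j\cdot\nu)+O(t^2).
\end{equation}

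\section{The approximate solution}\label{s_approx}

Estimates written with $O(\cdot)$ also hold for derivatives. These are taken with respect to $(s,\vartheta)$ on the ends and with respect to $r\nabla$ near $p_i$. Constants do not depend on $t$ or on the parameter $\by$ introduced next.

\subsection{The parameters}

Define a linear map $\Lambda:\R^I\times(\R^3)^k\to\K^*$ by
\[
\Lambda(\lambda,\bb)\phi=2\pi\sum_i\lambda_i\phi(p_i)+\sum_j\int_\Sigma\phi\,\J_\Sigma(\xi_j\,b_j\cdot\nu).
\]
By Green's formula the last integral equals $W(\phi_j^\infty,b_j\cdot N_\eta)$.

The convex cone $\Lambda([0,\infty)^I\times(\R^3)^k)$ is all of $\K^*$. Otherwise all its elements would be nonnegative on some $\phi\ne0$. This forces $\phi\in\K_0$ and $\phi(p_i)\ge0$ for all $i$, against Lemma \ref{l_points}(c). In particular the cone contains $-\Lambda((1,\dots,1),0)$. So the kernel of $\Lambda$ contains an element $(\lambda^0,\bb^0)$ with all $\lambda^0_i\ge1$.

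Choose $C_0$ with $|[f_{t,0}]|\le C_0t$, and let $\mathcal B\subset\K^*$ be the closed ball of radius $C_0+1$. Adding a large multiple of $(\lambda^0,\bb^0)$ to a linear right inverse of $\Lambda$, we obtain an affine map $\by\mapsto(\lambda,\bb)$ such that
\begin{equation}\label{param}
\Lambda(\lambda,\bb)=\by,\qquad 1\le\lambda_i\le C,\qquad|\bb|\le C\qquad\text{for }\by\in\mathcal B .
\end{equation}
The end attached at $p_i$ will have Delaunay parameter $\eta_i=t\lambda_i$.

\subsection{First approximation}

Let $G_i$ be $2\pi$ times the Dirichlet Green function of $-\J_\Sigma$ on $B_i$ with pole $p_i$, multiplied by a cutoff equal to $1$ for $r\le r_0$. Then $G_i=\log(1/r)+\text{const}+O(r)$. Moreover $\J_\Sigma G_i=g_i-2\pi\delta_{p_i}$ with $g_i\in C_c^\infty(\Sigma)$, so that $[g_i]\phi=2\pi\phi(p_i)$.

Let $(U_0,z_0)$ solve \eqref{global} with $f=f_{t,\bb}-\sum\eta_ig_i$, and set $U=U_0+\sum\eta_iG_i$. Then $U_0=O(t)$ in every $C^{n,\alpha}_\mu(\Sigma)$. By \eqref{ftb} and \eqref{param},
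\begin{equation}\label{z0}
\J_\Sigma U=f_{t,\bb}-z_0\ \text{ away from the }p_i,\qquad [z_0]=[f_{t,0}]-t\by+O(t^2).
\end{equation}

Let $\tilde\nu$ be the unit normal of $X_{t,\bb}$, modified by a fixed tangent field so that it equals $e_3/(e_3\cdot\nu)$ for $r\le r_0$. Our first approximation is $X_{t,\bb}+U\tilde\nu$. Near $p_i$ it is the vertical graph of
\begin{equation}\label{F0}
F_i^0=h_i+\frac{U}{e_3\cdot\nu}=h_i+\eta_i\log\frac1r+O(t).
\end{equation}
Set $R=t^{2/3}$. For $R\le r\le8R$ we have more precisely $F^0_i=\eta_i\log(1/r)+d_i+O(t^{4/3})$, with a constant $d_i=O(t)$.

\subsection{The new ends}

Consider a Delaunay surface with parameter $\eta_i$ and axis $\R e_3$, and select one of its necks. Between this neck and the adjacent bulges, the surface consists of a lower and an upper sheet. By \eqref{delaunay} these are radial graphs with slopes
\[
\mp\frac{q}{\sqrt{1-q^2}},\qquad q=\frac r2+\frac{\eta_i}r .
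\]
We translate it vertically so that the height $F^1_i$ of the lower sheet satisfies $F_i^1(R)=\eta_i\log(1/R)+d_i$. Then
\begin{equation}\label{match}
F_i^1-F_i^0=O(t^{4/3})\qquad\text{for }R\le r\le8R .
\end{equation}
The neck lies at height $O(t|\log t|)$. Since $q\ge\eta_i/r$, this height is at least $F_i^1(R)+\eta_i\log(R/2\eta_i)$. Since $q\ge r/2$, it follows that
\begin{equation}\label{upper}
x_3\ge\eta_i|\log t|+\tfrac14r^2-Ct\qquad\text{on the upper sheet.}
\end{equation}

The approximate solution $Y:M\to\R^3$ consists of the following pieces:
\begin{itemize}
\item the first approximation, outside the discs $\{r<8R\}$;
\item the graph of an interpolation between $F_i^1$ and $F_i^0$, by a cutoff in $r/R$, for $4R\le r\le8R$;
\item the half-Delaunay surface above the circle $r=4R$ of the lower sheet.
\end{itemize}
We write $\cC_i(c)$ for the end of $M$ cut off by the circle $r=c$ of the lower sheet, or of the graph continuing it. We let $\chi_i^c$ be a cutoff in $r/c$ which equals $1$ on $\cC_i(c)$ and is supported in $\cC_i(4c/3)$. On $\cC_i(4R)$ we use Delaunay coordinates with $s=0$ on the boundary.

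We identify $M\setminus\bigcup\cC_i(t^{5/6})$ with a subset of $\Sigma$, using vertical projection near $p_i$. For $t^{5/6}\le r\le r_0$ the heights of $M$ and $\Sigma$ differ by $O(t|\log t|)$.

Let $\varrho$ be a smooth function on $M$ equal to $\rho$ on $\cC_i(4R)$, equal to $r$ for $4R\le r\le r_0$, and comparable to $1$ elsewhere. Around any point, the surface rescaled by $1/\varrho$ has uniformly bounded geometry. Let $\omega$ equal $e^{-\mu s}$ on the ends $E_j$ and $\cC_i(4R)$, and $1$ elsewhere. Taking H\"older norms on balls $B(p)$ of a fixed small radius in the metric $\varrho^{-2}g_M$, we define
\[
\|w\|_2=\sup_{p\in M}\omega(p)^{-1}\|w\|_{C^{2,\alpha}(B(p))},\qquad
\|f\|_0=\sup_{p\in M}\omega(p)^{-1}\|\varrho^2f\|_{C^{0,\alpha}(B(p))}.
\]
On $\cC_i(4R)$ we have $\rho\ge4Re^{-s}$. On the part $t^{5/6}\le r\le 4R$ of the lower sheet we have $\rho'/\rho=-1+O(t^{1/3})$. Hence
\begin{equation}\label{weights}
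\omega/\varrho\le C/R\ \text{ on }M,\qquad \omega\ \text{is comparable to}\ (r/R)^\mu\ \text{ on that part.}
\end{equation}

\begin{lemma}\label{l_error}
We have $\|H(Y)-1-z_0\|_0\le Ct^{4/3}|\log t|^2$.
\end{lemma}

\begin{proof}
The error vanishes on $\cC_i(4R)$. For $4R\le r\le8R$ we use \eqref{match}. Elsewhere the linear terms cancel by \eqref{z0}. After multiplication by $\varrho^2$, what remains is $O(t^2|\log t|^2/r)$ for $8R\le r\le r_0$, and $O(t^2\omega)$ on the rest of $M$.
\end{proof}

\section{The proofs of Theorems \ref{th_main} and \ref{th_dense}}\label{s_proof}

\subsection{A gluing procedure}

We let each new end move rigidly. For $a=(a^0,a')\in\R\times\R^2$ define, in the coordinates at $p_i$, an affine function and a Killing field by
\[
l_a(x)=a^0+\frac{a'\cdot x}R,\qquad K_a(x,x_3)=\Big(-\frac{x_3a'}R,\ l_a(x)\Big).
\]
Let $\exp K_a$ be the time one flow of $K_a$. Our unknown is $\bw=(w,\ba,z)$, where $w$ is a function on $M$, $\ba=(a_1,\dots,a_I)$ and $z\in\cZ$. Its norm is $\|\bw\|=\|w\|_2+|\ba|+|z|$. We set
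\[
Y_\bw=Y+w\nu_M+\sum_i\chi_i^R\,(\exp K_{a_i}-\mathrm{Id})(Y+w\nu_M).
\]

\begin{proposition}\label{p_exist}
For all small $t$ there are $\by\in\mathcal B$ and $\bw$ with $\|\bw\|\le t^{5/4}$ such that $H(Y_\bw)=1$.
\end{proposition}

Call the resulting surface $\Sigma_t$. It has the genus of $\Sigma$ and $k+I$ ends, none of them cylindrical. The old ends have directions $e^{t\Omega_j}\bc_j$, and the new ones have directions $\nu(p_i)+O(t^{7/12})$. By Lemma \ref{l_points}, no two ends are parallel, and $\Sigma_t\to\Sigma$ in a neighbourhood of $\mathbf B$. The convergence is smooth by elliptic regularity.

\begin{proposition}\label{p_emb}
For small $t$ the surface $\Sigma_t$ is properly embedded.
\end{proposition}

\begin{proposition}\label{p_nondeg}
If $\Sigma$ has no cylindrical end, then for small $t$ the surface $\Sigma_t$ is nondegenerate and its ends are regular.
\end{proposition}

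These propositions are proved in the following subsections. We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{th_dense}]
Let $\mathbf B$ be any closed ball. Propositions \ref{p_exist} and \ref{p_emb} give a CMC surface $\Sigma'$, as close as we wish to $\Sigma$ near $\mathbf B$, with no parallel and no cylindrical ends. It satisfies (A), so we can repeat the construction starting from $\Sigma'$. By Proposition \ref{p_nondeg}, the result satisfies the hypotheses of Theorem \ref{th_KR}. Now let $\mathbf B$ exhaust $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $Q_n^\pm=\{x\in\Sigma^\pm:|x|\le n,\ \operatorname{dist}(x,\Sigma)\ge1/n\}$. The mean curvature vectors of $\Sigma_n$ converge to that of $\Sigma$. So, after passing to a subsequence, $Q_n^\pm\subset\Sigma_n^\pm$. Let $(u_\eps^n,\ell^n_\eps)$ be given by Theorem \ref{th_KR} for $\Sigma_n$. Choose $\eps_n$ decreasing strictly to $0$ such that
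\[
\|u^n_\eps\mp1\|_{L^\infty(Q_n^\pm)}+|\ell_\eps^n+\sqrt2/3|\le1/n\qquad\text{for all }\eps\le\eps_n .
\]
Set $(u_\eps,\ell_\eps)=(u_\eps^n,\ell_\eps^n)$ for $\eps_{n+1}<\eps\le\eps_n$. Then $u_\eps\to\pm1$ locally uniformly in $\Sigma^\pm$.

Let $m_\eps^\pm\to\pm1$ be constant solutions of \eqref{CH}. On a compact subset of $\Sigma^\pm$ and for small $\eps$, the difference $\psi=u_\eps-m_\eps^\pm$ solves $\eps^2\Delta\psi=c_\eps(x)\psi$ with $c_\eps\ge1$. By comparison, $\psi=O(e^{-c/\eps})$ on smaller compact sets. Interior estimates then show that all its derivatives tend to zero.
\end{proof}

\subsection{The linear problem}

Since $H(Y)$ is constant on the support of $\chi_i^R$, tangential variations do not contribute there to first order. So
\begin{equation}\label{expand}
H(Y_\bw)-1-z_0-z=\big(H(Y)-1-z_0\big)-\mathcal L\bw+\mathcal Q(\bw),
\end{equation}
where $\mathcal Q$ vanishes to second order at $0$ and
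\[
\mathcal L\bw=\J_M\Big(w+\sum_i\chi_i^R\,K_{a_i}\cdot\nu_M\Big)+z .
\]

\begin{lemma}\label{l_inverse}
For small $t$, the operator $\mathcal L$ has a right inverse $\mathcal P$ with $\|\mathcal Pf\|\le C|\log t|^2\|f\|_0$.
\end{lemma}

\begin{proof}
Let $\|f\|_0\le1$. We construct an approximate solution which depends linearly on $f$.

\emph{Step (i): the new ends.} On $\cC_i(4R)$ let $w_i=S_{\eta_i}(\rho^2f)$. The function $f_0=f-\sum\J_M(\chi_i^{3R}w_i)$ vanishes on $\cC_i(3R)$, and $\|f_0\|_0\le C$ by Lemma \ref{l_half}. We regard $f_0$ as a function on $\Sigma$ which vanishes for $r\le3R$.

\emph{Step (ii): the original surface.} Solve $\J_\Sigma\hat w_i=f_0$ in $B_i$ with zero boundary values. Then
\[
|\hat w_i(x)|\le C\int_{3R\le|x'|\le2r_0}\frac{1+\big|\log|x-x'|\big|}{|x'|^2}\,dx'\le C|\log t|^2 .
\]
Cut $\hat w_i$ off in $\{r_0\le r\le2r_0\}$, and use \eqref{global} to correct what is left of $f_0$. This gives $(w_0,z)$ with $\J_\Sigma w_0+z=f_0$ on $\Sigma$. By rescaled Schauder estimates, $|z|$ and the norm $\|w_0\|_2$, taken outside the sets $\cC_i(R)$, are at most $C|\log t|^2$.

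For $r<3R$ the function $w_0$ is a Jacobi field. Interior estimates and Taylor's formula at $p_i$ give, for $r\le2R$,
\begin{equation}\label{taylor}
w_0=l_{a_i}+\tilde w_i,\qquad|a_i|\le C|\log t|^2,\qquad\tilde w_i=O\big(|\log t|^2(r/R)^2\big).
\end{equation}
This defines $\ba$.

\emph{Step (iii): patching.} Put $R'=t^{5/6}$. Let $w'=w_0$ outside the sets $\cC_i(2R)$, and
\[
w'=(1-\chi_i^R)\,l_{a_i}+(1-\chi_i^{R'})\,\tilde w_i\qquad\text{on }\cC_i(2R).
\]
Set $\bw=(w'+\sum\chi_i^{3R}w_i,\ba,z)$. By \eqref{weights} and \eqref{taylor}, $\|\bw\|\le C|\log t|^2$. Outside the sets $\cC_i(R)$,
\[
\mathcal L\bw-f=(\J_M-\J_\Sigma)w_0+\sum_i\J_M\big(\chi_i^R(K_{a_i}\cdot\nu_M-l_{a_i})\big).
\]
On $\cC_i(R)$ the function $K_{a_i}\cdot\nu_M$ is a Jacobi field, so
\[
\mathcal L\bw-f=(\J_M-\J_\Sigma)\big((1-\chi_i^{R'})\tilde w_i\big)-[\J_\Sigma,\chi_i^{R'}]\tilde w_i-(1-\chi_i^{R'})\J_\Sigma l_{a_i}.
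\]
We bound these terms in $\|\cdot\|_0$, omitting a common factor $C|\log t|^2$.
\begin{itemize}
\item The terms with $\J_M-\J_\Sigma$ are at most $t|\log t|/R'=t^{1/6}|\log t|$.
\item For $R\le r\le2R$ we have $\nu_M=e_3+O(t^{1/3})$ and $x_3/R=o(1)$. So the term with $K_{a_i}$ is at most $t^{1/3}$.
\item The commutator is at most $(R'/R)^{2-\mu}=t^{1/8}$.
\item Since $\Delta_\Sigma x=O(r)$, we have $\J_\Sigma l_{a_i}=O(|a_i|)$ for $r\le R$. So the last term is at most $R^2$.
\end{itemize}
Thus $\|\mathcal L\bw-f\|_0\le1/2$ for small $t$, and a Neumann series gives $\mathcal P$.
\end{proof}

\subsection{The proof of Proposition \ref{p_exist}: a fixed point argument}

On $\cC_i(R)$ the rigid motion does not affect the mean curvature. Rescaling by $1/\varrho$, we see that $\varrho H(Y_\bw)$ is a uniformly smooth function of $w/\varrho$ and its first two scaled derivatives. For $R\le r\le2R$ it also depends smoothly on $a_i/R$. By \eqref{weights},
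\[
\|\mathcal Q(\bw)-\mathcal Q(\bw')\|_0\le CR^{-1}(\|\bw\|+\|\bw'\|)\,\|\bw-\bw'\|
\]
on the ball $\|\bw\|\le t^{5/4}$. By Lemmas \ref{l_error} and \ref{l_inverse}, the map
\[
\bw\mapsto\mathcal P\big(H(Y)-1-z_0+\mathcal Q(\bw)\big)
\]
is bounded on this ball by $Ct^{4/3}|\log t|^4$, and has Lipschitz constant at most $Ct^{7/12}|\log t|^2$. It therefore has a fixed point. By \eqref{expand}, $H(Y_\bw)=1+z_0+z$.

For fixed $t$, the component $z$ is continuous in $\by$. To see this, parametrise the surfaces $M$ by one manifold, continuously in $\by$, keeping the coordinates $(s,\vartheta)$ far out on the ends. On bounded sets, each operation above is continuous jointly in $\by$ and in its argument, for local $C^2$ convergence of $w$ and local uniform convergence of $f$. For $S_\eta$ and \eqref{global} this follows from uniqueness and the Arzel\`a-Ascoli theorem. Finally, the Neumann series and the fixed point iteration converge uniformly in $\by$.

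By \eqref{z0}, the continuous map
\[
\by\mapsto\by+t^{-1}[z_0+z]=t^{-1}[f_{t,0}]+O(t^{1/4})
\]
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point. There $[z_0+z]=0$, and hence $z_0+z=0$. \qed

\subsection{The proof of Proposition \ref{p_emb}}

Properness is clear from the construction.

\emph{Step (i): each end is embedded.} Far out, an old end is a rigid motion of a uniformly $C^1$-small perturbation of $E_j$. On $\cC_i(R)$ the map $Y_\bw$ is a rigid motion of $Y+w\nu_M$. Two points of $\cC_i(R)$ with the same image are at distance $O(t^{5/4})=o(\eta_i)$ in $\R^3$. Since $\kappa'\ge\eta_i$ and $\rho\ge\eta_i$, their coordinates $(s,\vartheta)$ differ by $o(1)$. At this scale the graph is injective, because $w/\rho$ is small in $C^1$.

Suppose now that $\Sigma_t$ has double points for a sequence $t\to0$. We may assume that they converge or tend to infinity.

\emph{Step (ii): a finite limit.} The image of $\cC_i(R)$ converges to a chain of spheres of radius $2$ contained in $\T_\sigma(p_i)\cup\{p_i\}$. The rest of $\Sigma_t$ converges to $\Sigma$, smoothly away from the $p_i$. By Step (i) and Lemma \ref{l_points}(a), the limit of the double points is some $p_i$, and one preimage lies in the annulus $R\le r\le r_0$ outside $\cC_i(R)$.

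If the other preimage lies in that annulus or on the lower sheet, it has $r\ge R/2$, since points there move by $o(R)$. This is impossible, because for $R/2\le r\le r_0$ the horizontal part of $Y_\bw$ is $C^1$-close to the identity. So the other preimage lies on the upper sheet.

Points of the annulus move by $O(t^{5/4})$. By \eqref{h} and \eqref{F0}, the double point satisfies
\[
x_3\le\tfrac23\eta_i|\log t|+(\tfrac14-c_0)r^2+Ct .
\]
Points of the upper sheet near $p_i$ move by at most $C(t^{5/4}+t^{7/12}r)\le Ct^{1/12}(t+r^2)$. By \eqref{upper}, the double point also satisfies
\[
x_3\ge\eta_i|\log t|+(\tfrac14-c_0)r^2-Ct .
\]
As $\eta_i\ge t$, these inequalities are incompatible for small $t$.

\emph{Step (iii): double points at infinity.} Ends with different limit directions lie in disjoint cones outside a fixed ball. So the preimages are points $y\in E_j$ and $y'\in E_l$ with $j\ne l$ and $\bc_j=\bc_l=\bc$. Put $T=y\cdot\bc$ and $T'=y'\cdot\bc$, both of which tend to infinity. The image of $y$ is $y+tTx_j+O(t+t^2T)$, and similarly for $y'$. Hence $T-T'=O(t+t^2T)$ and
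\begin{equation}\label{diff}
y-y'=tT\,\big(x_l-x_j+o(1)\big).
\end{equation}
The part of $y-y'$ orthogonal to $\bc$ is bounded. So $tT$ is bounded, and $T-T'\to0$.

Let $e=(x_l-x_j)/|x_l-x_j|$, and let $\rho_j,\rho_l$ be the Delaunay radii at height $T$. We have
\[
(y-x_j)\cdot e\le\rho_j+o(1),\qquad(x_l-y')\cdot e\le\rho_l+o(1).
\]
With \eqref{apart} these give $(y-y')\cdot e\le o(1)$. By \eqref{diff} this quantity is positive. Hence $tT\to0$, and both inequalities are equalities up to $o(1)$. So the radial direction at $y$ tends to $e$, and $\nu(y)\cdot e$ is bounded below by a positive constant.

By \eqref{diff}, $y'$ is reached from $y$ by a short step in the direction $-e+o(1)$. Thus $y'$ lies strictly inside $E_j$, which contradicts $y'\in E_l$. \qed

\subsection{The proof of Proposition \ref{p_nondeg}}

We first check that Lemma \ref{l_half}(b) applies to $\rho^2\J_{\Sigma_t}$ on every end, uniformly in $t$. On the old ends this holds for $s\ge s_1$, with $s_1$ large and fixed.

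On a new end, fix a small $r_*>0$. Extend the Delaunay coordinates to $\cC_i(r_*)$ by vertical projection onto the full lower sheet. For $R\le r\le r_*$ the heights of $M$ and of that sheet differ by $O(r^2+t)$. Taking $\bw$ into account, the coefficients of $\rho^2\J_{\Sigma_t}-L_{\eta_i}$ are $O(r_*+t^{1/3})$ on all of $\cC_i(r_*)$. So the lemma applies if $r_*$ and $t$ are small. If $s=0$ on the boundary of $\cC_i(r_*)$, then $e^{-\mu s}\le(\rho/r_*)^\mu$.

By Lemma \ref{l_crit} it suffices to rule out nonzero exceptional fields $\phi_t$ on $\Sigma_t$ along a sequence $t\to0$. We may assume that the distinguished end is always the same. Let $\bc_t$ be its direction, and let $a_t$ be such that $\phi_t-a_t\,\bc_t\cdot\nu_{\Sigma_t}$ decays on it. By Lemma \ref{l_asym}, a Jacobi field which decays on an end belongs to $C^{2,\alpha}_\mu$ there.

Fix a compact set $Q\subset\Sigma\setminus\{p_1,\dots,p_I\}$ whose interior contains the complement of the above half-cylinders and the first unit annulus of each. Normalise $\phi_t$ by
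\begin{equation}\label{normalise}
\sup_Q|\phi_t|+|a_t|=1 .
\end{equation}
By Schauder estimates and Lemma \ref{l_half}(b), the $\phi_t$ are uniformly bounded. Along a subsequence $a_t\to a$, and $\phi_t$ converges locally uniformly to a Jacobi field $\phi$ on $\Sigma\setminus\{p_1,\dots,p_I\}$. The same lemma gives
\[
|\phi-a_j\,\bc_j\cdot\nu|\le Ce^{-\mu s}\ \text{ on }E_j,\qquad
|\phi-\hat a_i\,\nu(p_i)\cdot\nu|\le Cr^\mu\ \text{ near }p_i .
\]
Among the numbers $a_j,\hat a_i$, the one belonging to the distinguished end equals $a$, and the others vanish.

The singularities at the $p_i$ are therefore removable, $\phi\in\K_0$, and $\phi(p_i)=\hat a_i$. At most one of these values is nonzero, so Lemma \ref{l_points}(c) applies to $\phi$ or to $-\phi$. Hence $\phi=0$.

It follows that all $\hat a_i$ vanish. So do all $a_j$, because $\bc_j\cdot\nu$ does not decay on a noncylindrical end. Thus $a=0$ and $\phi=0$, which contradicts \eqref{normalise}. \qed

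\end{document}
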